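# Level repulsion in quantum $N$-boson systems *versus* nonintegrability of their mean field approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove level repulsion for interacting lattice bosons with any number $N\ge2$ of particles and $L\ge3$ of sites. The spacings are averaged over the two couplings of one site, the others being fixed and generic. With time-reversal symmetry all degeneracies are conical, so the repulsion is at least linear. If that site is weakly coupled and the average is broad enough, the repulsion is exactly linear, and it becomes exactly quadratic on a ring with random flux. For all repulsive interactions we also prove that energy and particle number generate every polynomial conservation law, both of the quantum system and of its mean field. Finally, we show that level repulsion and chaotic mean field trajectories coexist for every $N$ and $L$.

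## I. Introduction

Level repulsion is the most visible mark of *quantum chaos*. For Gaussian random matrices, the probability that a normalized nearest neighbor level spacing is smaller than $s$ vanishes like $s^{b+1}$. Here $b=1$ in the orthogonal ensemble and $b=2$ in the unitary one, while uncorrelated levels give $b=0$. Random matrix behavior is conjectured for systems with a chaotic classical limit [1].

Castiglione, Jona-Lasinio and Presilla [2] proposed that for $N$ identical particles the mean field plays the role of this limit. For a few bosons on a short lattice they found numerically both Wigner-like spacings and a positive Lyapunov exponent, and they assumed that the correspondence persists as $N$ grows. Later numerical [3] and semiclassical [4] work supports this picture.

The exponent $b$ is usually explained by the non-crossing rule [5]: if all degeneracies in a family of Hamiltonians are conical, small spacings have probability of order $s^{b+1}$ [6]. The rule, however, counts conditions in the space of all matrices, whereas a lattice Hamiltonian has only $O(L)$ couplings. It fails, for instance, in the fermionic Hubbard ring [7]. We know of no proof of it for an interacting model with few-body forces and arbitrary size.

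The closest rigorous results are the following. Generic local spin Hamiltonians have a nondegenerate [8] and even nonresonant [9] spectrum, but so do uncorrelated levels. Sanatani and Shiraishi [10] proved that the uniform periodic Bose-Hubbard chain has no local conserved quantity of range between $3$ and $L/2$. For the mean field, homoclinic chaos was proved for three sites [11], and the Melnikov analysis was extended to a dimer perturbed by any number of oscillators [12].

In this paper we treat the model of Ref. [2] for all $N\ge2$ and $L\ge3$. Section II states the main result, the law of small spacings, which is proved in Sections III and IV. In Section V we determine all polynomial conservation laws, with no assumption of locality or translation invariance. In Section VI we construct chaotic mean field trajectories. The last Section discusses the correspondence and what remains open.

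## II. The model and its level spacings

We consider $N$ bosons with Hamiltonian
$$
\hat H=\sum_{j=1}^L\left[\alpha_j\hat n_j+\gamma_j\hat n_j(\hat n_j-1)\right]-\sum_{j=1}^L\beta_j\left(e^{i\theta}\hat a^\dagger_{j+1}\hat a_j+\text{h.c.}\right),\tag{1}
$$
where $\hat n_j=\hat a_j^\dagger\hat a_j$ and $L+1\equiv1$. A gauge transformation moves the total flux phase $\Phi=L\theta$ to the bond $(L,1)$.

Put $K=L-1$, and let $q$ collect the couplings of the open chain formed by the sites $1,\dots,K$. Site $L$ is attached to this chain through $\beta_K=\varepsilon$ and $\beta_L=\kappa\varepsilon$. Dirichlet boundary conditions correspond to $\kappa=0$. The word *generic* means outside the zero set of a nonzero polynomial, which may depend on $N$ and $L$.

We fix $q,\varepsilon,\kappa$ and average over $b+1$ parameters $p$, with a continuous density $\rho$ of compact support:

- for $b=1$, we take $\Phi=0$ and $p=(\alpha_L,\gamma_L)$;
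- for $b=2$, we take $p=(\alpha_L,\gamma_L,\Phi)$, with $\Phi$ defined modulo $2\pi$.

Let $E_1\le\dots\le E_D$ be the eigenvalues. As in Ref. [2], the spacing $E_{i+1}-E_i$ is normalized by the mean $\Delta_i$ of a window of consecutive spacings containing it. Any window of length at least two will do. The cumulative spacing distribution is
$$
F(s)=\frac1{D-1}\sum_{i=1}^{D-1}\text{Prob}\left(E_{i+1}-E_i\le s\Delta_i\right).
$$

A degeneracy is *conical* if it is twofold and the identity and the derivatives $\partial\hat H/\partial p_k$, compressed to the eigenspace, span all $2\times2$ matrices of the relevant class. This class is real symmetric for $b=1$ and Hermitian for $b=2$.

**Theorem 1.** *Let $N\ge2$ and $L\ge3$. Assume one of the following:*

1. *$b=1$, and either $\kappa=0$ with $(q,\varepsilon)$ generic, or $(q,\varepsilon,\kappa)$ generic.*
2. *$b=2$, $q$ is generic, $\kappa>0$ lies outside a null set depending on $q$, and $0<|\varepsilon|<\varepsilon_0(q,\kappa)$.*

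*Then the whole $p$-space contains finitely many degeneracies, all conical, and*
$$
F(s)=c\,s^{b+1}+o(s^{b+1}),\qquad s\to0.\tag{2}
$$
*The constant $c$ is positive if and only if $\rho$ is positive at some degeneracy. For generic $q$ and $\kappa$, or generic $q$ and $\kappa=0$, degeneracies exist whenever $|\varepsilon|$ is small enough.*

Case 1 requires no coupling to be small.

The law (2) follows quickly from conicality. Since there are no triple degeneracies, each $\Delta_i$ is continuous and positive. Near a conical point $p_0$, degenerate perturbation theory gives
$$
E_{i+1}-E_i=|J(p-p_0)|+O(|p-p_0|^2),
$$
with $J$ an invertible $(b+1)\times(b+1)$ matrix. Away from these points the gaps are bounded below on the support of $\rho$. Hence (2) holds with
$$
c=\frac{v_{b+1}}{D-1}\sum_{(i,p_0)}\frac{\rho(p_0)\,\Delta_i(p_0)^{b+1}}{|\det J|},\qquad v_2=\pi,\quad v_3=\frac{4\pi}3.
$$

To prove conicality we locate all degeneracies at small $\varepsilon$. In case 1 we include the complex ones, so that an algebraic argument can remove the smallness. This requires information on the interacting chain $1,\dots,K$, which cannot be solved. We obtain it by analytic continuation in $q$.

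## III. Levels and amplitudes of the open chain

Let $h_M(q)$ be the Hamiltonian of $M$ bosons on the sites $1,\dots,K$, for $0\le M\le N$. For complex $q$ it is a complex symmetric matrix of some dimension $d_M$. A *level* of sector $M$ is a pair $\lambda=(M,e)$, where $e$ is an eigenvalue of $h_M$.

At zero hopping the eigenvalues of $h_M$ are distinct linear forms in $q$. The set $\Omega$ where all the $h_M$ have simple spectrum is therefore the complement of a hypersurface, and is connected. On $\Omega$ we normalize the eigenvectors $|\lambda\rangle$, up to sign, with the bilinear product. That many-body levels are connected through complex branch points was observed in Ref. [13]. We need the following exact statement.

**Lemma 1.** *For every $K\ge1$, continuation along loops in $\Omega$ permutes the levels by the full group $S_{d_0}\times\dots\times S_{d_N}$.*

The lemma yields a *transfer principle*. Consider a rational expression, defined up to sign, in $q$ and in the eigenvalues and eigenvectors of levels from different sectors. Suppose it is nonzero at one point of $\Omega$ for one choice of levels. Then, for generic $q$, it is nonzero for every choice of levels in those sectors. Indeed, each choice is an analytic continuation of the first, so the product of the squares over all choices is a nonzero rational function of $q$.

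*Proof of Lemma 1.* For $K=1$ all $d_M$ equal $1$. Assume the lemma for $K$ sites and take $q$ generic. The pairs $\lambda=(M,e)$, $\lambda'=(M-1,e')$ then have two properties.

First, $\langle\lambda'|\hat a_K|\lambda\rangle\ne0$, by the transfer principle and $\hat a_K\ne0$.

Second, the differences $e-e'$ are distinct for distinct pairs. For $K=1$ they are $\alpha_1+2\gamma_1(M-1)$. For $K\ge2$, an identity $e_1-e_1'=e_2-e_2'$ would survive all permutations of the levels. If $M_1>M_2$, replacing $e_1$ by another eigenvalue of its sector gives a contradiction. If $M_1=M_2$, exchanging $e_1$ and $e_2$ forces the two pairs to coincide.

Now add a site with couplings $\alpha,\gamma$ and hopping $\beta$. At $\beta=0$ the eigenstates are $(\lambda,m)$, with $m$ bosons on the new site, and their energies are $e+\alpha m+\gamma m(m-1)$. The hopping connects $(\lambda,m)$ to $(\lambda',m+1)$. These two states are degenerate at $\alpha=e-e'-2\gamma m$, and for generic $\gamma$ all such values of $\alpha$ are distinct.

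Fix one such value $\alpha_0$ and put $\alpha=\alpha_0+\delta$, $\beta=\delta y$. In each degenerate eigenspace the states have different $m$, and the first-order shifts, divided by $\delta$, are these integers $m$. The only exception is the chosen pair, whose shifts are
$$
m+\tfrac12\pm\sqrt{\tfrac14+\tau^2y^2},\qquad\tau=\sqrt{m+1}\,\langle\lambda'|\hat a_K|\lambda\rangle\ne0.
$$
Let $y$ move straight from $0$ toward $i/2\tau$, go around that point on a small circle, and return. The shifts within each eigenspace stay distinct along this path. For small $\delta$, the loop therefore exchanges the chosen pair and fixes every other eigenvalue in every sector.

In each sector, these transpositions join every state with $m$ bosons on the new site to every state with $m+1$. They form a connected graph and so generate the symmetric group. ∎

From now on $K\ge2$. Put $C_u=\hat a_K+u\hat a_1$. Take two levels $\lambda=(M,e)$ and $\lambda'=(M-r,e')$ with $r\ge1$. The polynomials of degree at most two, or *parabolas*, through these two points are
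$$
x(M-i)=e+(e'-e)\frac ir+g\,i(r-i),\qquad g\in\mathbb C.
$$
With $R_m=(x(m)-h_m)^{-1}$, define the transition amplitude and its numerator:
$$
t_{\lambda\lambda'}=\langle\lambda'|C_uR_{M-r+1}C_u\cdots R_{M-1}C_u|\lambda\rangle,\qquad
T(g,u)=t_{\lambda\lambda'}\prod_{M-r<m<M}\det(x(m)-h_m).\tag{3}
$$
Then $T$ is a polynomial in $g$ and $u$. The coefficient of the highest possible power of $g$ is a nonzero multiple of $\langle\lambda'|C_u^r|\lambda\rangle$. For a level $\mu$ in a third sector, let $g_\mu$ be the value of $g$ at which the parabola passes through $\mu$.

**Lemma 2.** *Let $q$ be generic. For all $u$ outside a finite set not containing $0$, and for all pairs $\lambda,\lambda'$:*

*(a) $\langle\lambda'|C_u^r|\lambda\rangle\ne0$;*

*(b) $T(g_\mu,u)\ne0$ for every $\mu$;*

*(c) the roots of $T(\cdot,u)$ are simple.*

*Moreover:*

*(d) there is no $g$ for which $T(g,\cdot)$ vanishes identically.*

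*Proof of (a)-(c).* Each statement says that a polynomial in $u$ does not vanish, so it suffices to take $u=0$. By the transfer principle, we may choose the point of $\Omega$ and the levels.

Let $\beta_{K-1}=0$. The states $*_m$, with $m$ bosons all on site $K$, are then eigenstates. Their energies $e_K(m)$ lie on a parabola, where we write $e_j(m)=\alpha_jm+\gamma_jm(m-1)$. Also, $\hat a_K$ maps $*_m$ to $\sqrt m\,*_{m-1}$. For $\lambda=*_M$ and $\lambda'=*_{M-r}$ we obtain (a), and
$$
T(g,0)=\text{const}\cdot\prod_\mu(g-g_\mu),\qquad\text{const}\ne0.\tag{4}
$$
The product runs over the levels of the intermediate sectors other than the $*_m$. The parabola $e_K$ meets none of these levels, because the spectra are simple. Choosing a third level of the form $*_m$ proves (b).

For (c), set all hoppings to zero. Let $\mu$ be a Fock state of sector $M-i$ with occupations $n_j$, and let $k=\sum_{j<K}n_j\ge1$. Then
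$$
g_\mu+\gamma_K=\frac{\sum_{j<K}e_j(n_j)-k\alpha_K-k(2M-2i-k-1)\gamma_K}{i(r-i)}.
$$
For each occupied site $j<K$, the ratio of the coefficients of $\gamma_j$ and $\alpha_j$ determines $n_j$. The same ratio for $j=K$ then determines $i$. The roots in (4) are thus distinct linear forms, which proves (c).

*Proof of (d).* This part is needed only in the presence of flux. Where (a) holds, the failure of (d) is a closed algebraic condition. We may therefore assume, for a contradiction, that for the given sectors it fails at all generic $q$ and for all pairs.

Take $\lambda=*_M$ and $\lambda'=*_{M-r}$. Near a generic point of the hyperplane $\beta_{K-1}=0$, the roots of $T(\cdot,0)$ are holomorphic functions $G_\mu(q)$, equal to $g_\mu$ on the hyperplane. Finitely many proper analytic sets cannot cover an open set. Hence for some $\mu$, say of sector $M-i$,
$$
T(G_\mu(q),u)=0\quad\text{for all }u\text{ and all nearby }q.\tag{5}
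$$
This identity persists under continuation along the hyperplane. By Lemma 1 for $K-1$ sites, we may continue it to a point where all hoppings vanish and $\mu$ has $k\ge1$ bosons on site $1$ and the rest on site $K$. The $\alpha_j$ and $\gamma_j$ may take any generic values there.

Now put $\beta_j=\eta b_j$, with generic $b_j>0$ and small $\eta$. On the parabola through $\lambda,\mu,\lambda'$, the adjugate of $x(M-i)-h_{M-i}$ is proportional to $|\mu\rangle\langle\mu|$. Therefore $T(g_\mu,u)$ contains the factor $t_{\mu\lambda'}(u)$.

Expand this factor in $\eta$ as a sum over paths of Fock states. A path that removes $l\le r-i$ bosons through $u\hat a_1$ needs at least $(K-1)|k-l|$ hops. The least number $w$ of hops is attained only for $l=\min(k,r-i)\ge1$. Thus
$$
\eta^{-w}t_{\mu\lambda'}(u)\to A\,u^{\min(k,r-i)}\qquad(\eta\to0).\tag{6}
$$

On the minimal paths all hops go to the right, and all numerators have the same sign. So $A\neq0$ if all energy denominators are positive, which we now arrange. Taking $\alpha_2,\dots,\alpha_{K-1}$ large and negative handles the states in which one of those sites is occupied. Any other state on a minimal path lies in a sector $M-i'$ with $i\le i'\le r$, and has $k'\le k$ bosons on site $1$. Its denominator is
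$$
(g_\mu+\gamma_K)\,i'(r-i')+k'(A_0+A_1k'+A_2i').
$$
Here $A_2=-2\gamma_K$ and $A_1=-\gamma_1-\gamma_K$, and $A_0$ can be adjusted freely through $\alpha_1$. We choose these three numbers so that the last bracket equals
$$
B(k-k'+i'-i)-\frac{i(r-i)}k,\qquad B>r^2.
$$
Then $g_\mu+\gamma_K=1$, and the denominator is positive except at the end points $(i',k')=(i,k)$ and $(r,0)$. The positivity survives a small generic change of the couplings.

By (6), $t_{\mu\lambda'}$ has a zero $u_\eta\to0$. Both $g_\mu$ and, by (5), $G_\mu$ are then roots of $T(\cdot,u_\eta)$. They tend to the same simple root of (4), so they coincide for small $\eta$. This gives $T(g_\mu,0)=0$ at generic points, contradicting (b). ∎

## IV. Degeneracies of the full system

Decompose the $N$-boson space according to the number $M=N-n_L$ of bosons in the chain. The matrix $\Gamma=E-\hat H$ is block tridiagonal:
$$
\Gamma_{MM}=x(M)-h_M,\qquad
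\Gamma_{M-1,M}=\varepsilon\sqrt{N-M+1}\,C_u,\qquad
\Gamma_{M,M-1}=\varepsilon\sqrt{N-M+1}\,C_{\tilde u}^{\top}.
$$
Here $u=\kappa e^{-i\Phi}$, $\tilde u=\kappa e^{i\Phi}$ and $x(M)=E-e_L(N-M)$. The map $(E,\alpha_L,\gamma_L)\mapsto x$ is a linear isomorphism onto the parabolas. A degeneracy is thus a parabola with $\dim\ker\Gamma\ge2$. We allow $x,u,\tilde u$ to be complex and independent.

**Lemma 3.** *Let $q$ be real, and let $q,u$ satisfy Lemma 2. Let $x_n$ be degeneracies for parameters $0\ne\varepsilon_n\to0$ and $(u_n,\tilde u_n)\to(u,\tilde u)$. Then a subsequence of $x_n$ converges to a parabola that passes through exactly two levels and satisfies $T(g,u)=T(g,\tilde u)=0$.*

*Proof.* Pass to a subsequence along which each $x_n(M)$ has a limit, possibly infinite. Call a level $(M,e)$ resonant if $x_n(M)\to e$. On the nonresonant levels $\Gamma$ has a uniformly bounded inverse for large $n$. So $\ker\Gamma$ is isomorphic to the kernel of the Schur complement $S$ on the resonant levels. In particular, at least two levels are resonant. Let $\lambda$ and $\lambda'$ be those in the highest and lowest sectors, $M$ and $M-r$.

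Suppose $x_n$ is unbounded. Three values determine a parabola, so $x_n(m)\to\infty$ in all other sectors, and there $x_n(m)R_m\to1$. Every term in the Neumann series for $S_{\lambda'\lambda}$ visits each intermediate sector. Hence
$$
S_{\lambda'\lambda}=\varepsilon_n^r\prod_{M-r<m<M}x_n(m)^{-1}\left[c_0\langle\lambda'|C_u^r|\lambda\rangle+o(1)\right],\qquad c_0\ne0.
$$
By (a), the $2\times2$ matrix $S$ is nonzero, a contradiction. So $x_n$ converges.

At a degeneracy the adjugate of $\Gamma$ vanishes. Expanding $(\det\Gamma)\Gamma^{-1}$ in $\varepsilon$ gives the polynomial identity
$$
\langle\lambda'|\operatorname{adj}\Gamma|\lambda\rangle=\varepsilon^r\left[c_1T\,\Pi+O(\varepsilon)\right],\qquad c_1\ne0.
$$
Here $T$ is defined by (3) for an arbitrary parabola. The factor $\Pi$ is the product of $x(m)-e$ over all levels $(m,e)\ne\lambda,\lambda'$ outside the intermediate sectors. By the choice of $\lambda$ and $\lambda'$, it is nonzero in the limit. Thus $T(g,u)=0$, and the transposed entry gives $T(g,\tilde u)=0$. By (b), no third level is resonant. ∎

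Near such a limit parabola, $S$ is a holomorphic $2\times2$ matrix with
$$
\begin{aligned}
S_{\lambda\lambda}&=x(M)-e+O(\varepsilon^2),\\
S_{\lambda'\lambda'}&=x(M-r)-e'+O(\varepsilon^2),\\
\varepsilon^{-r}S_{\lambda'\lambda}&=c_0\,t_{\lambda\lambda'}+O(\varepsilon).
\end{aligned}\tag{7}
$$
The degeneracies are the zeros of $S$, and they are twofold. At such a zero, $dS$ is the compression of $d\Gamma$ to $\ker\Gamma$, written in a suitable basis. A degeneracy is therefore conical if the map (7) has an invertible Jacobian there.

*Case 1.* Here $\tilde u=u$, so $S$ is symmetric. Use $x(M)$, $x(M-r)$ and $g$ as coordinates on the parabolas. At $\varepsilon=0$ the Jacobian of (7) is triangular, with determinant proportional to $\partial_gT$. It is nonzero by (c). By Lemma 3, for all small $\varepsilon\ne0$, *every complex degeneracy* is conical. In the complex setting this means that the kernel is two-dimensional and that variations of $x$ induce all symmetric bilinear forms on it.

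Let $\mathcal B$ be the set of complex $(q,u,\varepsilon)$ for which some complex degeneracy is not conical. It is the projection of a set defined by polynomial equations and inequations. By Chevalley's theorem [14], such a set either lies in a hypersurface or contains a nonempty Zariski open set. In the second case we could find real $(q,u)$ satisfying Lemma 2 such that $\mathcal B$ contains all but finitely many $\varepsilon$. We have just excluded this, so $\mathcal B$ lies in a hypersurface. The same argument applies with $u$ fixed at $0$.

Outside $\mathcal B$, the degeneracies form an algebraic set all of whose points are isolated. They are therefore finite in number.

*Case 2.* Here $x$ is real and $S$ is Hermitian. We regard (7) as a map from $(x,\Phi)$ to $\mathbb R^2\times\mathbb C$. At $\varepsilon=0$ its Jacobian is invertible provided that $0$ is a regular value of
$$
(g,\Phi)\mapsto T(g,\kappa e^{-i\Phi})\in\mathbb C,\qquad g\in\mathbb R.\tag{8}
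$$

Write $T=T_1(u)T_2(g,u)$, where $T_2$ has no factor depending on $u$ alone. By (a) and (c) at $u=0$, the polynomial $T_2$ has no repeated factor. By (d), it has no factor depending on $g$ alone. So $T_2$ and $\partial_uT_2$ are coprime and have finitely many common zeros. We discard the finitely many radii $\kappa=|u|$ belonging to these zeros, to the roots of $T_1$, and to the exceptional values in Lemma 2.

The remaining zeros of $T$ in $\mathbb R\times\mathbb C$ form smooth curves $u=u(g)$. Along them, the two partial derivatives of (8) are $-u'(g)\,\partial_uT$ and $-iu\,\partial_uT$. These are independent over $\mathbb R$ exactly when $d|u|/dg\ne0$. By Sard's theorem, this holds at all points with $|u|=\kappa$, for almost every $\kappa$.

For such $\kappa$ the zeros of (8) are isolated, and they are bounded by (a). Lemma 3 and (7) now show that for small $\varepsilon$ the degeneracies are finite in number and conical.

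*Existence.* Let $u=\tilde u$ be real. Take the vacuum $|0\rangle$ as $\lambda'$, and take $\lambda$ in sector $2$. Put
$$
w=C_u^\top|0\rangle,\qquad v(y)=\operatorname{adj}(y-h_1)\,w.
$$
Then $T=\langle\lambda|C_u^\top v(y)\rangle$, where $y=x(1)$ differs from $g$ by a real constant.

Suppose that $T$ has no real root for any $\lambda$. Then every coordinate of $C_u^\top v(y)$ in the eigenbasis of $h_2$ keeps a fixed sign. Hence, for all real $y$ and $y'$,
$$
0<\langle C_u^\top v(y),C_u^\top v(y')\rangle=|w|^2\langle v(y),v(y')\rangle+\langle w,v(y)\rangle\langle w,v(y')\rangle.
$$
Choose $y,y'$ to be consecutive eigenvalues of $h_1$, with eigenvectors $\phi,\phi'$. If $\chi$ is the characteristic polynomial of $h_1$, the right side equals
$$
\chi'(y)\chi'(y')\,\langle w,\phi\rangle^2\langle w,\phi'\rangle^2\le0,
$$
a contradiction.

So some $T$ has a real root. By (b) and (c), the implicit function theorem applies to (7) at this root and gives a real degeneracy at $\Phi=0$ for all small $\varepsilon$. This completes the proof of Theorem 1. ∎

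## V. Conservation laws of the mean field and of its second quantization

With $\hbar=1$, the mean field equations of Ref. [2] are $i\dot Z_j=\partial\mathcal H/\partial\bar Z_j$, where
$$
\mathcal H=\sum_j\left[\alpha_jI_j+\gamma_jI_j^2-\beta_j\left(e^{i\theta}\bar Z_{j+1}Z_j+\text{c.c.}\right)\right],\qquad I_j=|Z_j|^2.
$$
The motion takes place on the sphere $\sum_jI_j=\nu$. One has $\nu=N-1$ for a condensate and $\nu=N$ for a coherent state.

**Theorem 2.** *Let $L\ge3$ and $\beta_1,\dots,\beta_{L-1}\ne0$, with $\alpha_j$, $\beta_L$ and $\theta$ arbitrary. Suppose that all $\gamma_j$ are nonzero and that*
$$
\sum_j\gamma_j^{-1}\ne0,\qquad k\gamma_{j-1}+(k+2)\gamma_j\ne0\quad(2\le j\le L-1,\ k=0,1,\dots).\tag{9}
$$
*This holds, in particular, whenever all $\gamma_j$ have the same sign. Then:*

1. *Every polynomial in $Z,\bar Z$ that is invariant under the global phase and conserved on the sphere coincides there with a polynomial in $\mathcal H$.*
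2. *Every polynomial in $\hat a,\hat a^\dagger$ that commutes with $\hat H$ on Fock space is a polynomial in $\hat H$ and $\hat N=\sum_j\hat n_j$.*

We reduce both statements to a system of Toda type. The second condition in (9) is of the kind found for such systems by Kozlov and Treshchev [15].

*Proof.* A conserved polynomial has a unique expansion $A=\sum_dA_d(I)Z^d$ with $d\in\mathbb Z^L$, where a negative power of $Z_j$ stands for a power of $\bar Z_j$. In case 2 we read $\hat n$ and $\hat a$ for $I$ and $Z$. In case 1 we have $\sum d_j=0$, and we eliminate one $I_j$ by the constraint. The top-degree part of $A_d$ is a polynomial on the space $V$, where $V=\{\sum I_j=0\}$ in case 1 and $V=\mathbb C^L$ in case 2.

Fix $j$ with $2\le j\le L-1$. For $\sigma=0,1$, give the term $A_dZ^d$ the weight
$$
w_\sigma=\deg A_d+\tfrac12\sum_l|d_l|-\sigma d_j.
$$
Each contraction in a commutator or Poisson bracket lowers the weight by one. In both cases, therefore, the leading forms of $A$ and of the Hamiltonian have zero Poisson bracket. We normalize this bracket by $\{Z_l,\bar Z_l\}=1$.

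For $\sigma=0$ the leading form of the Hamiltonian is $Q=\sum\gamma_lI_l^2$. The bracket with $Q$ multiplies $A_dZ^d$ by $2\sum_l\gamma_ld_lI_l$. For $d\neq0$ this linear form does not vanish on $V$; in case 1 this uses the first condition in (9). So the leading form of $A$ is a polynomial $f(I)$.

It is enough to prove that $f$ is a polynomial in $Q$ and $\sum I_l$. We can then subtract the corresponding polynomial in energy and particle number, and use induction on $w_0$.

For $\sigma=1$ the leading form of the Hamiltonian is $Q+y+v$, where $y$ and $v$ are nonzero multiples of $Z_{j-1}\bar Z_j$ and $Z_{j+1}\bar Z_j$. Writing $D_\pm=\partial/\partial I_{j\pm1}-\partial/\partial I_j$, we have
$$
\{y,v\}=0,\qquad\{y,\psi(I)\}=yD_-\psi,\qquad\{v,\psi(I)\}=vD_+\psi.
$$
Split the $w_1$-leading form $A'$ of $A$ into parts $A'_k$ with $d_j=-k$. They satisfy
$$
\{A'_k,Q\}=-\{A'_{k-1},y+v\}.
$$
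The lowest nonzero part commutes with $Q$, so it has $d=0$. It is thus the top-degree part of $A_0$, namely $f$. The bracket with $Q$ preserves $d$ and is injective for $d\ne0$. By induction on $k$, it follows that $A'$ is a polynomial in $I$, $y$ and $v$.

Take as coordinates $\xi=I_{j-1}$, $h=Q+y$, and the linear forms $J$ on $V$ annihilated by $D_-$. On polynomials in $I$ and $y$, the bracket $\{\cdot,h\}$ acts as $(Q-h)\partial_\xi$. Expand
$$
A'=G+vW+O(v^2),
$$
and impose $\{A',h+v\}=0$. Order zero in $v$ gives $G=G(h,J)$. With $U=W-\partial_hG$, order one gives
$$
(Q-h)\,\partial_\xi U+(D_+Q)\,U=D_+G,\tag{10}
$$
where $D_+$ acts on $G$ at fixed $h$.

The right side of (10) does not depend on $\xi$. On the left, the coefficient of $\xi^2$ in $Q$ is $\gamma_{j-1}+\gamma_j$, and the coefficient of $\xi$ in $D_+Q$ is $2\gamma_j$. Suppose $U\ne0$ has degree $k$ in $\xi$. Then the coefficient of $\xi^{k+1}$ on the left is the leading coefficient of $U$ times $k\gamma_{j-1}+(k+2)\gamma_j$, which is nonzero by (9). Hence $U=0$ and $D_+G=0$.

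Setting $y=v=0$ gives $f=G(Q,J)$, and therefore
$$
D_\pm f=(\partial_hG)\,D_\pm Q.
$$
Thus the ratio $(\partial_{l+1}-\partial_l)f\,/\,(\partial_{l+1}-\partial_l)Q$ is the same on the two bonds adjacent to site $j$. Since $j$ is arbitrary, it equals $\partial_hG$ on every bond $l=1,\dots,L-1$.

Because $D_-Q\ne0$, the form $Q$ is algebraically independent of the $J$. The chain rule then shows that every $\partial_{l+1}-\partial_l$ annihilates $G$ at fixed $h$. So $G$ depends on $J$ only through $\sum I_l$. ∎

## VI. Chaotic trajectories of the mean field

We now consider the mean field flow modulo the global phase. We call it *chaotic* if it has a hyperbolic periodic orbit whose stable and unstable manifolds meet transversally, within the energy surface, along a homoclinic orbit. By the Smale-Birkhoff theorem the flow then contains a horseshoe. Its topological entropy is positive, and so is the maximum Lyapunov exponent on the horseshoe. The property is stable under small changes of all couplings, including $\beta_L$.

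**Theorem 3.** *Let $L\ge3$, $\nu>0$ and $\kappa=0$. There is a nonempty open set of $q$ with the following property. For each such $q$ and every sufficiently small $\varepsilon>0$, the mean field is chaotic on a nonempty open set of $(\alpha_L,\gamma_L)$.*

*Proof.* We show in addition that $Z_L\ne0$ along the periodic and homoclinic orbits.

For $L=3$ we follow the idea of Ref. [11]. Consider the dimer with norm $\nu/2$ and with $\alpha_1=\alpha_2$, $\beta_1=1$, $\gamma_1=\gamma_2>2/\nu$. Its stationary state $Z_1=-Z_2$ is a saddle, with a homoclinic loop along which $I_2$ varies. This remains true for nearby $q$.

Let $\mu$ be the frequency of the saddle. Write $Z=(Z_1,Z_2)$ and $\mathcal K=\mathcal H_{\rm dimer}-\mu|Z|^2$, and let $Y(t)$ be the homoclinic solution for $\mathcal K$. Then $\dot Y_2$ decays exponentially and is not identically zero.

Take $\gamma_3=0$ and fix the phase by $Z_3>0$. Up to a constant,
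$$
\mathcal H=\mathcal K-\omega|Z|^2-2\varepsilon\sqrt{\nu-|Z|^2}\,\operatorname{Re}Z_2,\qquad\omega=\alpha_3-\mu.
$$
For $\varepsilon=0$ and $\omega\ne0$ the saddle is a hyperbolic periodic orbit, with homoclinic orbits $e^{i(\omega t+\chi)}Y(t)$. The Melnikov function, which is the first-order change of $\mathcal K$ along them, equals
$$
\sqrt{2\nu}\,\operatorname{Re}\left[e^{i\chi}\int_{-\infty}^\infty e^{i\omega t}\,\dot Y_2(t)\,dt\right].
$$
The Fourier transform is nonzero for some $\omega\ne0$, and the zeros in $\chi$ are then simple. Simple zeros give a transverse homoclinic orbit for all small $\varepsilon\neq0$ [16].

For $L\ge4$, choose $q$ so that the chain of $K$ sites is chaotic at norm $\nu/2$, with $Z_K\ne0$ along the two orbits. Fix the phase by $Z_K>0$ and put $\zeta=(Z_1,\dots,Z_{K-1})$. Set
$$
Z_L=\sqrt{\nu/2+\delta P}\;e^{i\varphi},\qquad\gamma_L=\delta^{-2},\qquad\alpha_L=-\nu\delta^{-2}.
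$$
The energy of site $L$ is then $P^2$ plus a constant, and the equations of motion become
$$
\delta\dot\varphi=-2P+O(\delta),\qquad\delta\dot P=\varepsilon\sqrt{2\nu}\,Z_K\sin\varphi+O(\delta),\qquad\dot\zeta=O(1).
$$
At $\delta=0$ the manifold $P=0$, $\varphi=\pi$ is normally hyperbolic wherever $Z_K>0$. The slow motion on it is generated by $\mathcal H_{\rm chain}+\varepsilon\sqrt{2\nu}\,Z_K$, and is chaotic for small $\varepsilon$.

By Fenichel's theorem [17], compact parts of this manifold persist for small $\delta$, together with their stable and unstable fibers. The restricted flow and energy converge in $C^1$ as $\delta\to0$. The periodic and homoclinic orbits therefore survive. The fibers supply the one additional stable direction and the one additional unstable direction, so hyperbolicity and transversality hold in the full energy surface. ∎

## VII. The correspondence and the limit $N\to\infty$

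The three theorems apply to a single ensemble. Fix any $N\ge2$ and $L\ge3$, with Dirichlet boundary conditions, and let $\rho$ be positive on a sufficiently large disk.

At $\varepsilon=0$ the mean field has the additional integral $I_L$. The quantum levels are affine functions of $p$ and cross along lines, so $F(s)$ is at least of order $s$.

For almost every $(q,\varepsilon)$ both features disappear. With probability one the mean field has no additional polynomial integral, and $F(s)=O(s^2)$. If, moreover, $q$ lies in the open set of Theorem 3 and $\varepsilon>0$ is small, then $F(s)\sim cs^2$ with $c>0$, and the mean field is chaotic with positive probability. In this sense the correspondence observed in Ref. [2] holds for every particle number.

These results do not prove the full conjecture of Refs. [1,2]. In (2) the limit $s\to0$ is taken at fixed $N$ and $L$, and $c$ depends on the ensemble. We do not show that the whole spacing distribution approaches the random matrix form as $N\to\infty$. Theorem 1 does not cover prescribed couplings such as those of the uniform chain, although Theorem 2 does. Finally, the horseshoes have zero volume, and we do not prove that the Lyapunov exponent is positive on a set of positive measure.
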